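\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Sharp approximation and wall laws for a suspension\\ sedimenting along a vertical wall}
\author{Claude}
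\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ rigid spheres of radius $R$ that settle in a Stokes flow along a vertical wall, with a depletion layer of width $\eps\ge R$. We approximate the flow by a continuous model, without assuming that the spheres are at distance $N^{-1/3}$ from each other. When they are, the error is quadratic in the volume fraction and can reach the optimal order $N^{-2/3}$. For such dilute suspensions we then prove a wall law of Navier type for every width $\eps\ge R$, and we derive the intrinsic convection of a random suspension, with its slip velocity.
\end{abstract}

\section{Introduction}

The centers of the particles of a suspension stay at least one radius away from the walls of the container. This paper is about the effect of the resulting depletion layer on sedimentation. We use the dimensionless model of G\'erard-Varet and Mecherbet \cite{GVM}. The fluid fills $\Omega^\eps=(-\eps,\infty)\times\R^2$ and contains $N\ge2$ balls $B_i=B(X_i,R)$, with centers in a fixed compact set $K\subset\overline{\Omega^0}$. The velocity $u=u^{N,\eps}$ solves
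\begin{equation}\label{main}
\begin{aligned}
-\Delta u+\na p&=f,\quad \dv u=0\quad\text{in }\Omega^\eps\setminus\cup_iB_i,\\
u|_{\pa\Omega^\eps}&=0,\quad Du=0\quad\text{in }\cup_iB_i,\\
\int_{\pa B_i}\sigma(u,p)n&=-\frac eN,\quad \int_{\pa B_i}\sigma(u,p)n\times(x-X_i)=0 .
\end{aligned}
\end{equation}
Here $e=e_3$, $Du$ is the symmetric gradient, $\sigma(u,p)=2Du-pI$, and $f\in L^1\cap L^\infty$. We use the variational form \eqref{weak} of this system, which also makes sense when particles touch the wall. The continuous counterpart of \eqref{main}, for a density $\rho$, is
\begin{equation}\label{cont}
-\Delta u^\eps+\na p^\eps=f-\rho e,\quad \dv u^\eps=0\quad\text{in }\Omega^\eps,\qquad u^\eps|_{\pa\Omega^\eps}=0 .
\end{equation}

The rigorous results closest to ours are of two kinds.
\begin{itemize}
\item In $\R^3$, the limit \eqref{cont} is well understood \cite{H18}, and so is Einstein's correction to the viscosity \cite{NS,GVHo}. H\"ofer and Schubert \cite{HS} combine the two. Their errors involve Wasserstein distances between the empirical measure and $\rho$, which are at least of order $N^{-1/3}$.
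\item In a container, Hillairet and H\"ofer \cite{HH} compute mean settling speeds, for particles at distance $\gtrsim N^{-1/3}$ from each other and from the wall. Duerinckx and Gloria \cite{DG} recently treated random suspensions under a mere hard core condition, and proved Batchelor's formula for the settling speed relative to the mean flow. That mean flow, called \emph{intrinsic convection} and predicted in \cite{GM,BFAH}, is subtracted in \cite{DG}, and its determination is left open.
\end{itemize}
The depletion layer itself is the subject of \cite{GVM}. To describe the results of that paper and ours, we fix the following setting.
\begin{itemize}
\item $\rho$ is a bounded probability density supported in $K$. For a fixed $1<q<3/2$ we put
\[
\rho^N=\frac1N\sum_i\delta_{X_i},\qquad \eta=\|\rho^N-\rho\|_{(W^{2,q'}(\Omega^0))^*},\qquad \phi=\tfrac43\pi NR^3 .
\]
\item We always assume $R\le\eps\le1/2$ and $d:=\min_{i\ne j}|X_i-X_j|\ge2\theta R$, for a fixed $\theta\in(1,2]$. We put $\kappa=(R/d)^3$.
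\item Where stated, we also assume that for some fixed $c_0>0$
\begin{equation}\label{H}\tag{H}
d\ge c_0N^{-1/3}.
\end{equation}
\end{itemize}
Under \eqref{H} and $\eps>\theta R$, the main estimate of \cite[Theorem 1.1]{GVM} reads, for bounded sets $\cO$,
\begin{equation}\label{old}
\|u^{N,\eps}-u^\eps\|_{L^q(\cO)}\le C(\eta+\phi+R).
\end{equation}
It is also shown there, for smooth data, that $u^\eps=u^0+\eps u^1+O(\eps^2)=u^S+O(\eps^2)$ in $\dot H^1(\Omega^0)$. Here $u^1$ is the homogeneous Stokes flow in $\Omega^0$ with boundary value $(0,\pa_1u^0_2,\pa_1u^0_3)$, and $u^S$ solves the Stokes system in $\Omega^0$ with Navier's condition $u^S=\eps(0,\pa_1u^S_2,\pa_1u^S_3)$. Thus $\eps u^1$ is the \emph{apparent slip}. Three questions remain in \cite[Section 5]{GVM}: to replace $\phi$ by $\phi^2$ in \eqref{old}, to treat layers of width $\eps\lesssim N^{-1/3}$, and to justify intrinsic convection for such layers. We address them in three steps. Constants may depend on $q,\theta,K,\cO,\|\rho\|_\infty$, on the norms and support of $f$, and on $c_0$ when \eqref{H} is assumed. They never depend on $N,R,\eps$ or on the positions.

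\paragraph{Step 1: the continuous approximation.}
Let $u^\eps_\phi$ solve Einstein's system
\begin{equation}\label{einstein}
-\dv\big((2+5\phi\rho)Du\big)+\na p=(1-\phi\rho)f-\rho e,\quad\dv u=0\quad\text{in }\Omega^\eps,\qquad u|_{\pa\Omega^\eps}=0 .
\end{equation}
We prove in Section \ref{sec:approx}:

\begin{thm}\label{thm1}
Let $\cO\subset\Omega^\eps$ be bounded, and let $\cE=\eta+\phi\kappa+\phi^{1/3}\kappa^{2/3}\eta^{1/2}$. Then
\[
\|u^{N,\eps}-u^\eps\|_{L^q(\cO)}\le C(\phi+\cE).
\]
If $f$ is Lipschitz on $\Omega^0$, then $\|u^{N,\eps}-u^\eps_\phi\|_{L^q(\cO)}\le C\cE$. In particular, under \eqref{H},
\begin{equation}\label{new}
\|u^{N,\eps}-u^\eps\|_{L^q(\cO)}\le C(\eta+\phi),\qquad \|u^{N,\eps}-u_\phi^\eps\|_{L^q(\cO)}\le C(\eta+\phi^2),
\end{equation}
the second bound holding for such Lipschitz $f$.
\end{thm}

\begin{itemize}
\item Without \eqref{H}, the error is at most $C(\eta+\phi+\phi^{1/3}\eta^{1/2})$. So $\phi,\eta\to0$ is enough for convergence, even if the particles form clusters or touch the wall.
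\item Removing $R$ from \eqref{old} matters because $\eta$ can be far below the scale $N^{-1/3}$ expected in \cite{GVM}. For the centers of the cells of a cubic grid of $[0,1]^3$, one has $\eta\lesssim N^{-2/3}$, by the argument of \eqref{taylor} below.
\item At order $\phi^2$ the effective viscosity depends on the arrangement of the particles, and not only on $\rho$ \cite{GVHi}. The order $N^{-2/3}$ cannot be improved by any regular model, as the next statement shows.
\end{itemize}

\begin{prop}\label{prop:lower}
Assume \eqref{H}, and let $\cO=\{x\in\Omega^0:\dist(x,K)<1\}$. For each $M$ there is $c>0$ such that, if $\phi\le c$ and $N\ge1/c$, every field $u$ with $\|u\|_{H^2(\cO)}\le M$ satisfies $\|u^{N,\eps}-u\|_{L^1(\cO)}\ge cN^{-2/3}$.
\end{prop}

\paragraph{Step 2: the wall law.}
Here $\cO\subset\Omega^0$ is bounded and $f$ is compactly supported in $\overline{\Omega^0}$.

\begin{coro}\label{coro}
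Under \eqref{H}, if $f$ is Lipschitz on $\Omega^0$,
\[
\|u^{N,\eps}-u^0_\phi-\eps u^1\|_{L^q(\cO)}\le C\big(\eta+\phi^2+\eps^2+\phi\eps|\log\eps|\big).
\]
\end{coro}

The slip is therefore larger than the error when $\eta+\phi^2\ll\eps\ll1$ and $u^1\ne0$. By Proposition \ref{prop:lower}, no comparison with a regular field can detect it when $\eps\ll N^{-2/3}$. To reach all widths, we compare the suspension with itself. Let $u^{N,0}$ be the flow of the same particles when the wall is moved to $\{x_1=0\}$. Particles that cross this plane are then at rest. We prove in Section \ref{sec:wall}:

\begin{thm}\label{thm2}
Assume \eqref{H}. There is $c>0$ such that, if $\phi\log N\le c$, then for all $\eps\in[R,1/2]$
\[
\|u^{N,\eps}-u^{N,0}-\eps u^1\|_{L^q(\cO)}\le C\eps\big(\eps+\eta^{1/3}+\phi^{1/3}+\phi\log N\big).
\]
\end{thm}

Thus $(u^{N,\eps}-u^{N,0})/\eps\to u^1$ whenever $\eps$, $\eta$ and $\phi\log N$ tend to zero, with no relation between $\eps$ and the other two.

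\paragraph{Step 3: intrinsic convection.}
Let $\mathcal X$ be a stationary point process in $\R^3$ of intensity one, whose law is invariant under $x\mapsto-x$. Assume that its points are at distance at least $c_0$ from each other, and that its restrictions to two sets at distance at least $r_0$ are independent. Mat\'ern's hard core processes are examples. The centers are now the points of $N^{-1/3}\mathcal X$ in $K=[0,1]^3$. Their mean number is $N$, and each particle still has weight $1/N$.

In a container filled with a homogeneous suspension, the mean weight is balanced by a pressure gradient. For a bounded cloud we impose this balance through a body force, acting on fluid and particles:
\begin{equation}\label{F}
F=e\int_{K^-}\sigma_x\,dx,\qquad K^-=(-\infty,1]\times[0,1]^2,
\end{equation}
where $\sigma_x$ is the uniform probability measure on $\pa B(x,R)$. This is the opposite of the mean weight that the cloud would have if it extended through the wall. At distance more than $R$ inside $K^-$, it is the gradient $e$.

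Let $u^*$ be the homogeneous Stokes flow in $\Omega^\eps$ with boundary value $e$ on $\{-\eps\}\times[0,1]^2$ and zero elsewhere. Let $t-\lambda(t)$ be the velocity of a force-free and torque-free unit sphere in a unit shear flow, when its center is at distance $t\ge1$ from the wall. We will see that $|\lambda(t)|\le Ct^{-2}$. We prove in Section \ref{sec:conv}:

\begin{thm}\label{thm3}
There is $c>0$ such that, if $\phi^{1/3}\log N\le c$, then for all $\eps\in[R,1/2]$ and $\psi\in C_c^\infty(\Omega^0)$,
\[
\Big|\,\E\int u^{N,\eps}\cdot\psi-\mathsf s\int u^*\cdot\psi\,\Big|\le C_\psi\,\eps^2\big(\eps|\log\eps|+\phi^{1/3}\log N\big),
\]
where $c,C_\psi$ also depend on $r_0$, and the slip velocity is
\begin{equation}\label{slip}
\mathsf s=\frac{\eps^2}2+\frac{R^2}6+R^2\int_{\eps/R}^\infty\lambda(t)\,dt .
\end{equation}
\end{thm}

The first term of \eqref{slip} is the one found with point forces in \cite{BFAH,GVM}. The other two have the same order when $\eps=R$. Section \ref{sec:final} comments on this formula and on what remains open.

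\section{Stokes problem on the half space: projections and reflections}\label{sec:stokes}

We write $a\lesssim b$ for $a\le Cb$, and $\delta=N^{-1/3}$. Since $K$ is bounded, $R\le d\lesssim\delta$ and $\phi\lesssim\kappa\le1$. We use the formulation of the method of reflections by orthogonal projections, due to H\"ofer and Vel\'azquez \cite{HV}.

Let $V$ be the space of divergence-free fields in $\dot H^1(\R^3)\subset L^6$ that vanish outside $\Omega=\Omega^\eps$. Its scalar product is $\ip yz=\int\na y:\na z=2\int Dy:Dz$, with norm $\|\cdot\|$. For a force $g$, the field $\cS g\in V$ is defined by $\ip{\cS g}y=\int g\cdot y$. We put
\[
B_x=B(x,R),\qquad h_x=x_1+\eps,\qquad w_x=\cS(\sigma_xe).
\]
An index $i$ stands for $x=X_i$. Let $W\subset V$ consist of the fields that are rigid in each $B_i$. Let $P$ be the orthogonal projection on $W$, and $Q=I-P$. The solution $u^{N,\eps}\in W$ is defined by
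\begin{equation}\label{weak}
\ip{u^{N,\eps}}y=\ell(y):=\int F\cdot y-\frac1N\sum_ie\cdot\sigma_i(y)\qquad\text{for all }y\in W .
\end{equation}
Here $F=f1_{\Omega\setminus\cup B_i}$, except in Section \ref{sec:conv}, where $F$ is \eqref{F}. Equivalently, $u^{N,\eps}=Pw$ with $w=\cS F-\frac1N\sum_iw_i$. Superscripts $0$ and $\infty$ denote the same objects in $\Omega^0$ and in $\R^3$. This defines $u^{N,0}$, and $V^0\subset V\subset V^\infty$.

A field is called \emph{harmonic} in an open set $U$ if it is orthogonal to the closed space spanned by the elements of $V$ with compact support in $U$. Let $\Pi_U$ be the projection on that space. Then $y-\Pi_Uy$ is harmonic in $U$, equals $y$ outside $U$, and has no more energy in $U$ than $y$.

We use three classical facts. First, by Blake's formula (see \cite[Proposition A.1]{GVM}), the Green function of $\Omega^0$ is
\begin{equation}\label{green}
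G^0(x,y)=\Phi(x-y)+\mathcal R(x,y),\qquad|\na^m_{x,y}\mathcal R|\le C_m|x-y^I|^{-1-m},
\end{equation}
where $\Phi$ is the Oseen tensor and $y^I=(-y_1,y_2,y_3)$. In particular $|\na G^0|\lesssim|x-y|^{-2}$. Second, for $3<p<\infty$ and bounded $\cO'\subset\Omega$,
\begin{equation}\label{reg}
\|\cS g\|_{W^{1,\infty}}+\|\cS g\|_{W^{2,p}(\cO')}\lesssim\|g\|_{L^1\cap L^p}.
\end{equation}
Third, if $y$ is harmonic in $B(x,r)$, $\beta<1$ and $m\ge1$, then
\begin{equation}\label{loc}
\|\na^my\|_{L^\infty(B(x,\beta r)\cap\Omega)}\le C_{\beta,m}\,r^{-1/2-m}\|\na y\|_{L^2(B(x,r))}.
\end{equation}
For $m=1$ this remains true with a bounded force $g$, after adding $Cr\|g\|_\infty$. The last two facts follow from \eqref{green} and the interior and boundary estimates of \cite[Chapter IV]{Galdi}.

\begin{lem}\label{lem:trunc}
Let $x\in\R^3$, $r>0$ and $\beta>1$. Let $y$ be a divergence-free $H^1$ field on $B(x,\beta r)$ that vanishes outside $\Omega$. There is $Ty\in V$, supported in $B(x,\beta r)$, such that $Ty-y$ is constant in $B(x,r)$ and $\|Ty\|\le C_\beta\|\na y\|_{L^2(B(x,\beta r))}$.
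\end{lem}

\begin{proof}
By scaling, take $r=1$. If $B=B(x,\frac{1+\beta}2)$ lies in $\Omega$, subtract from $y$ its mean on $B$, and let $B'=B$. Otherwise let $B=B(x,\beta)$, which contains a ball $B'$ of radius $(\beta-1)/4$ outside $\Omega$. In both cases $\|y\|_{H^1(B)}\lesssim\|\na y\|_{L^2(B)}$. Take a bump function $\omega\in C_c^\infty(B')$ of integral one, and set
\[
\Psi(z)=\int\omega(a)\int_0^1y(a+t(z-a))\times t(z-a)\,dt\,da .
\]
By \cite{CM}, $\curl\Psi=y$ and $\|\Psi\|_{H^2(B)}\lesssim\|y\|_{H^1(B)}$. In the second case $\Psi$ vanishes on the convex set $B\setminus\Omega$. Take $Ty=\curl(\chi\Psi)$, where $\chi\in C_c^\infty(B)$ equals one on $B(x,1)$.
\end{proof}

Let $H_x$ be the orthogonal complement in $V$ of the fields that are rigid in $B_x$, and let $Q_x$ be the projection on $H_x$. Elements of $H_x$ are harmonic outside $\overline{B_x}$. We put
\[
B_x^+=B\big(x,\tfrac{1+\theta}2R\big),\qquad|y|_x=\|\na y\|_{L^\infty(B_x^+)} .
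\]
The field $Q_xy$ depends only on $Dy|_{B_x}$. Hence $Q_xy=Q_xTy$, and this defines $Q_xy$ also when $y$ is given only on $B_x^+$, as in Lemma \ref{lem:trunc}.

\begin{lem}\label{lem:one}
Let $x\in\R^3$, $r\ge\theta R$, $U=B(x,r)$, $y\in V$ and $s\in H_x$.
\begin{enumerate}
\item[(i)] $\|Q_xy\|\lesssim R^{3/2}|y|_x$. If $y$ is harmonic in $U$, then $\|Q_xy\|\lesssim(R/r)^{3/2}\|\na y\|_{L^2(U)}$.
\item[(ii)] $|\ip{s-\Pi_Us}y|\lesssim(R/r)^{3/2}\|s\|\,\|\na y\|_{L^2(U)}$.
\item[(iii)] $|\na^ms(z)|\lesssim R^{3/2}\|s\|\,|z-x|^{-2-m}$ for $z\in\Omega$, $|z-x|\ge4R$ and $m=1,2$.
\end{enumerate}
The same holds in $V^0$ and in $V^\infty$.
\end{lem}

\begin{proof}
Item (i) follows from $\|Q_xy\|\le\|Ty\|$ and \eqref{loc}. For (ii), write $\ip{s-\Pi_Us}y=\ip s{Q_x(y-\Pi_Uy)}$ and use (i). By (ii), $\|\na s\|_{L^2(\R^3\setminus U)}\lesssim(R/r)^{3/2}\|s\|$. Taking $r=|z-x|/2$ and applying \eqref{loc} in $B(z,r)$ gives (iii).
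\end{proof}

\begin{lem}\label{lem:wall}
Let $h=h_x\ge R$.
\begin{enumerate}
\item[(i)] $\|w_x\|\lesssim R^{-1/2}$ and $\|Q_xw_x\|\lesssim R^{3/2}h^{-2}$.
\item[(ii)] If $h\ge C_0R$ with $C_0$ large, then $Q_xy=Q_x^\infty y+s'+s''$, where $s'\in H_x^\infty$, $s''\in V^\infty$ is orthogonal to $V$, and
\[
\|s'\|\lesssim(R/h)^3R^{3/2}|y|_x,\qquad\|s''\|\lesssim R^3h^{-3/2}|y|_x .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ be the projection of $V^\infty$ on $V$. Fields orthogonal to $V$ are harmonic in $B(x,h)$.

(i) The trace inequality gives the first bound, and hence the second when $h\le4R$. Otherwise let $y=w_x^\infty-w_x=(I-\Pi)w_x^\infty$. By \eqref{loc} and Sobolev's inequality, $\|y\|^2=e\cdot\sigma_x(y)\lesssim h^{-1/2}\|y\|$. Thus $|y|_x\lesssim h^{-2}$. By Stokes' law $w_x^\infty$ is constant in $B_x$, so $Q_xw_x=-Q_xy$.

(ii) For $s\in H_x^\infty$ we have $\|s-\Pi s\|^2=\ip s{Q_x^\infty(s-\Pi s)}$. Lemma \ref{lem:one}(i) then gives
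\[
\|s-\Pi s\|\lesssim(R/h)^{3/2}\|s\|,\qquad\|Q_x^\infty(s-\Pi s)\|\lesssim(R/h)^3\|s\| .
\]
So for large $C_0$ we can solve $s-Q_x^\infty(s-\Pi s)=Q_x^\infty y$ in $H_x^\infty$ by a Neumann series. Then $y-\Pi s$ is rigid in $B_x$ and $\Pi s\in H_x$, that is, $Q_xy=\Pi s$. Take $s'=s-Q_x^\infty y$ and $s''=\Pi s-s$.
\end{proof}

We now consider all the particles together. Let $U_i=B(X_i,d/2)$, $\Pi_i=\Pi_{U_i}$ and $[y]^2=\sum_i\|Q_iy\|^2$. If $s_i\in H_i$ solve
\begin{equation}\label{refl}
s_i+\sum_{j\ne i}Q_is_j=Q_iy\qquad\text{for all }i,
\end{equation}
then $y-\sum s_i\in W$ and $\sum s_i\perp W$, so $Qy=\sum s_i$. In $\R^3$, the next lemma is essentially contained in H\"ofer \cite{H21}, where it rests on Calder\'on--Zygmund kernels. The proof below uses only energy estimates and is not affected by the wall.

\begin{lem}\label{lem:many}
For $y,z\in V$ we have $\|Qy\|\lesssim[y]$ and
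\[
\Big|\ip{Qy}z-\sum_i\ip{Q_iy}{Q_iz}\Big|\lesssim\kappa\,[y][z].
\]
\end{lem}

\begin{proof}
Let $T_i$ be given by Lemma \ref{lem:trunc} with $x=X_i$, $r=R$ and $\beta=\theta$. The fields $T_iQ_iy$ have disjoint supports, and $y-\sum T_iQ_iy\in W$. This gives the first bound, and also the second if $\kappa$ is bounded below.

For $s_i,t_i\in H_i$, put $\hat s_i=s_i-\Pi_is_i$ and $\hat t_i=t_i-\Pi_it_i$. Since the $U_i$ are disjoint, Lemma \ref{lem:one}(ii) gives
\[
\|\hat s_i\|^2\lesssim\kappa\|s_i\|^2,\qquad\Big\|\sum\hat s_i\Big\|^2\lesssim\kappa\sum\|s_i\|^2 .
\]
For $i\ne j$, $t_j$ is harmonic in $U_i$ and $\hat s_i$ is harmonic in $U_j$. Hence $\ip{s_i}{t_j}=\ip{\hat s_i}{\hat t_j}$, and
\[
\Big|\sum_{i\ne j}\ip{s_i}{t_j}\Big|=\Big|\Big\langle\sum\hat s_i,\sum\hat t_j\Big\rangle-\sum\ip{\hat s_i}{\hat t_i}\Big|\lesssim\kappa\Big(\sum\|s_i\|^2\Big)^{1/2}\Big(\sum\|t_i\|^2\Big)^{1/2}.
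\]
For small $\kappa$, \eqref{refl} therefore has a solution with $\sum\|s_i-Q_iy\|^2\lesssim\kappa^2[y]^2$. It remains to write $\ip{Qy}z=\sum\ip{s_i}{Q_iz}$.
\end{proof}

Under \eqref{H} there is also a uniform bound, with the logarithmic condition familiar from \cite{H18,NS}.

\begin{lem}\label{lem:sup}
Assume \eqref{H} and $\phi\log N\le c$, with $c$ small. Then \eqref{refl} has a solution with
\[
\max_i\|s_i-Q_iy\|\lesssim\phi\log N\,\max_i\|Q_iy\| .
\]
The same holds in $V^0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:one}, $\|Q_is_j\|\lesssim R^3|X_i-X_j|^{-3}\|s_j\|$. By \eqref{H}, $\sum_{j\ne i}R^3|X_i-X_j|^{-3}\lesssim\phi\log N$. The Neumann series therefore converges in the maximum norm.
\end{proof}

\section{Approximation of the velocity field}\label{sec:approx}

\subsection{From $\rho^N$ to $\rho$}

We introduce
\[
A=\frac1{Nd^3}\gtrsim1,\qquad\tilde\rho=\frac1N\sum_i\frac{1_{U_i}}{|U_i|}\lesssim A,\qquad\Theta=\frac1N\sum_i\frac{R^2}{h_i^2}.
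\]
As $\kappa$ is a constant multiple of $\phi A$, the last term of $\cE$ is comparable to $\phi A^{2/3}\eta^{1/2}$.

\begin{lem}\label{lem:meas}
Let $\nu_i$ be probability measures on $\overline{U_i}$, and let $g$ be supported in a fixed ball.
\begin{enumerate}
\item[(i)] $\delta^2\lesssim\eta\lesssim1$.
\item[(ii)] If each $\nu_i$ has barycenter $X_i$, then $|\frac1N\sum\nu_i(g)-\int g\rho|\lesssim\eta\|g\|_{W^{2,q'}(\R^3)}$.
\item[(iii)] $\|\tilde\rho-\rho\|_{\dot H^{-1}(\R^3)}^2\lesssim A^{1/3}\eta$.
\item[(iv)] $\frac1N\sum\osc_{U_i}g+|\frac1N\sum\nu_i(g)-\int g\rho|\lesssim A^{1/6}\eta^{1/2}\|g\|_{W^{1,q'}(\R^3)}$.
\item[(v)] $\Theta\lesssim\min(\eta^{1/3},A^{2/3}\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The upper bound is Sobolev's embedding. For the lower bound, mollify at scale $r$ the indicator function of $\cup B(X_i,2r)$. The result $g$ satisfies $\int g\,d\rho^N=1$, $\int g\rho\lesssim Nr^3$ and $\|g\|_{W^{2,q'}}\lesssim r^{-2}$. Take $r=c\delta$ with $c$ small.

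(ii) As in \cite{HH}, we use that $\nu_i-\delta_{X_i}$ vanishes on affine functions. Morrey's and H\"older's inequalities give
\begin{equation}\label{taylor}
\frac1N\sum_i|\nu_i(g)-g(X_i)|\lesssim\frac{d^{2-3/q'}}N\sum_i\|\na^2g\|_{L^{q'}(U_i)}\lesssim\delta^2\|\na^2g\|_{L^{q'}} .
\end{equation}
We conclude with (i).

(iii) Take the Calder\'on--Zygmund decomposition of $\tilde\rho$ at height $M=16(1+\|\rho\|_\infty)$. It gives disjoint cubes $C_k$, of side $l_k$ and total volume at most one. The mean $m_k$ of $\tilde\rho$ on $C_k$ lies in $(M,8M]$, and $\tilde\rho\le M$ outside the cubes. Let $g=\sum l_k^2\chi_k$, with standard cutoffs $1_{C_k}\le\chi_k\le1_{2C_k}$. By duality and the maximal theorem in $L^q$,
\[
\|g\|_{W^{2,q'}}\lesssim\Big\|\sum1_{2C_k}\Big\|_{L^{q'}}\lesssim\Big\|\sum1_{C_k}\Big\|_{L^{q'}}\le1 .
\]
Moreover $\int g(\tilde\rho-\rho)\ge(M-8\|\rho\|_\infty)\sum l_k^5$. So (ii) gives $\sum l_k^5\lesssim\eta$.

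Let $b=\sum(\tilde\rho-m_k)1_{C_k}$. It has mean zero on each $C_k$, and $\|b\|_{L^{6/5}(C_k)}\lesssim A^{1/6}l_k^{5/2}$. The Sobolev--Poincar\'e inequality on each cube yields $\|b\|^2_{\dot H^{-1}}\lesssim A^{1/3}\eta$. The function $\gamma=\tilde\rho-\rho-b$ is bounded and has bounded support. So $\Psi=(-\Delta)^{-1}\gamma$ is locally bounded in $W^{2,q'}$, and (ii) gives
\[
\|\gamma\|_{\dot H^{-1}}^2=\int\Psi(\tilde\rho-\rho)-\int\Psi b\lesssim\eta+\|\gamma\|_{\dot H^{-1}}\|b\|_{\dot H^{-1}} .
\]
This proves (iii).

(iv) As in \eqref{taylor}, $\frac1N\sum\osc_{U_i}g\lesssim\delta\|\na g\|_{L^{q'}}$. Combine this with (i) and (iii).

(v) Let $t=\eta^{1/3}$. Testing with a cutoff gives $\rho^N(\{x_1\le t\})\lesssim t+\eta t^{-2}$. Hence $\Theta\lesssim t+R^2t^{-2}\lesssim t$, because $R^2\lesssim\eta$. Next, at most $Cd^{-2}$ particles satisfy $kd\le h_i<(k+1)d$, and for them $R^2/h_i^2\le\min(1,k^{-2})$. Hence $\Theta\lesssim(Nd^2)^{-1}=A^{2/3}\delta$.
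\end{proof}

\subsection{From $u^{N,\eps}$ to $u^\eps_\phi$: proof of Theorem \ref{thm1}}

As in \cite{GVM}, we argue by duality. Let $\psi$ be supported in $\cO$ with $\|\psi\|_{L^{q'}}\le1$, and let $v=\cS\psi$. By \eqref{reg}, $v$ and $u^\eps$ are Lipschitz and locally in $W^{2,q'}(\Omega)$. In particular $[v]+[u^\eps]\lesssim\phi^{1/2}$. When we apply Lemma \ref{lem:meas}, we replace these fields by compactly supported Sobolev extensions across the wall. Write
\[
w=u^\eps+z-z',\qquad z=\cS(\rho e)-\frac1N\sum_iw_i,\qquad z'=\cS(f1_{\cup B_i}).
\]
Then
\begin{equation}\label{split}
\int u^{N,\eps}\cdot\psi=\ip{u^\eps}v+\ip zv-\ip{Qz}v-\ip{Qu^\eps}v-\ip{z'}v+\ip{Qz'}v .
\end{equation}
Lemma \ref{lem:meas}(ii) gives $\ip zv=O(\eta)$. We estimate the other terms in turn.

\paragraph{The term $\ip{Qz}v$.}
For $y\in V$ put $\hat y=y-\sum\Pi_iy$, which is harmonic in every $U_i$. By \eqref{loc} and Poincar\'e's inequality, $\sigma_i(\hat y)$ differs from the mean of $\hat y$ on $U_i$ by at most $Cd^{-1/2}\|\na\hat y\|_{L^2(U_i)}$. Since $\ip{\hat z}y=\ip z{\hat y}$, we get
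\[
\|\hat z\|^2\lesssim\|\tilde\rho-\rho\|^2_{\dot H^{-1}}+(Nd)^{-1}\lesssim A^{1/3}\eta ,
\]
where we used $(Nd)^{-1}=A^{1/3}\delta^2$. The same argument and Sobolev's inequality give $\|\hat w_i\|\lesssim d^{-1/2}$. For $j\ne i$ we have $\Pi_iw_j=0$ and $Q_i\Pi_j=0$. Therefore
\[
Q_iz=-\frac1NQ_iw_i+r_i,\qquad r_i=Q_i\hat z+\frac1NQ_i\hat w_i+Q_i\Pi_i\cS(\rho e).
\]
The field $\Pi_i\cS(\rho e)$ has norm $O(d^{5/2})$ and solves the Stokes system in $U_i\cap\Omega$ with a bounded force. So its gradient is $O(d)$ on $B_i^+$. Lemma \ref{lem:one}(i) now yields
\[
\sum\|r_i\|^2\lesssim\kappa\|\hat z\|^2+\frac\kappa{Nd}+\phi d^2\lesssim\kappa A^{1/3}\eta .
\]
By Lemma \ref{lem:wall}(i), $[z]^2\lesssim(NR)^{-1}+\kappa A^{1/3}\eta$ and $\frac1N\sum\|Q_iw_i\|\|Q_iv\|\lesssim R\Theta$. Lemma \ref{lem:many} gives
\[
|\ip{Qz}v|\lesssim R\Theta+\phi^{1/2}(\kappa A^{1/3}\eta)^{1/2}+\kappa\phi^{1/2}(NR)^{-1/2}\lesssim R\Theta+\phi A^{2/3}\eta^{1/2}+\kappa R .
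\]
Now $R\lesssim\phi^{1/3}\delta\lesssim\phi^{1/3}\eta^{1/2}$. Hence $\kappa R\lesssim\cE$, and $R\Theta\lesssim\phi^{1/3}\eta^{5/6}\le\phi^2+\eta\lesssim\cE$. Thus $\ip{Qz}v=O(\cE)$.

\paragraph{The term $\ip{Qu^\eps}v$.}
We recall Einstein's one-sphere formula (see e.g.\ \cite{NS}): for divergence-free affine fields $y,y'$,
\[
\ip{Q_x^\infty y}{Q_x^\infty y'}=5|B_x|\,Dy:Dy'.
\]
If $h_i\ge C_0R$, we use Lemma \ref{lem:wall}(ii) and replace $u^\eps,v$ by their Taylor polynomials at $X_i$. This gives
\[
\ip{Q_iu^\eps}{Q_iv}=5|B_i|\,(Du^\eps:Dv)(X_i)+O\Big(R^3\Big(\frac{R^2}{h_i^2}+\osc_{U_i}\na u^\eps+\osc_{U_i}\na v\Big)\Big).
\]
The same relation is trivial if $h_i\le C_0R$. Since $Du^\eps:Dv\in W^{1,q'}$, Lemmas \ref{lem:many} and \ref{lem:meas}(iv),(v) give
\[
\ip{Qu^\eps}v=5\phi\int\rho\,Du^\eps:Dv+O\big(\phi\kappa+\phi A^{2/3}\eta^{1/2}\big).
\]

\paragraph{The terms containing $z'$.}
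By \eqref{green},
\[
|\na z'(x)|\lesssim\int_{\cup B_i}|x-x'|^{-2}dx'\lesssim R+\kappa .
\]
Indeed, the $O(1)$ balls within distance $2d$ of $x$ contribute $O(R)$, and the others fill a fraction $O(\kappa)$ of their disjoint neighborhoods $U_i$. Hence $|\ip{Qz'}v|\lesssim[z'][v]\lesssim\phi(R+\kappa)\lesssim\cE$. Next, $\ip{z'}v=\int_{\cup B_i}f\cdot v=O(\phi)$. This proves the first bound of the theorem.

If $f|_{\Omega^0}$ is Lipschitz, replace $f$ by a Lipschitz extension of it. This affects $O(d^{-2})$ balls, at a cost $O(\phi A^{2/3}\delta)$. Lemma \ref{lem:meas}(iv) then gives $\ip{z'}v=\phi\int\rho f\cdot v+O(\cE)$.

\paragraph{Conclusion.}
The energy estimate for \eqref{einstein} gives $\|u^\eps_\phi-u^\eps\|\lesssim\phi$. Testing \eqref{einstein} with $v$, we obtain
\begin{equation}\label{first}
\int u^\eps_\phi\cdot\psi=\ip{u^\eps}v-\phi\int\rho\,(5Du^\eps:Dv+f\cdot v)+O(\phi^2).
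\end{equation}
Comparison with \eqref{split} proves the second bound. Under \eqref{H} we have $\kappa\lesssim\phi$, so $\cE\lesssim\eta+\phi^2+\phi\eta^{1/2}\lesssim\eta+\phi^2$. \qed

\begin{rem}
In \cite{GVM}, \eqref{H} may be replaced by $\max_i\frac1N\sum_{j\ne i}|X_i-X_j|^{-2}\le C$. The first bound of \eqref{new} holds in that case too. Indeed, then $\|r_i\|\lesssim R^{3/2}$, so $|\ip{Qz}v|\lesssim[z][v]\lesssim\phi+R\Theta^{1/2}\lesssim\phi+\phi^{1/3}\eta^{2/3}$. The last three terms of \eqref{split} are always $O(\phi)$.
\end{rem}

\subsection{The lower bound: proof of Proposition \ref{prop:lower}}

Let $r=a\delta$, with $a\le c_0/2$ small, and let $\phi$ be so small that $R\le r/2$. For large $N$, at least half of the centers satisfy $X_{i,1}>r$, by \eqref{H}. For each of them take a divergence-free field $y_i$, supported in $B(X_i,r)$ and equal to $e$ on $B(X_i,r/2)$, with $|\na^my_i|\lesssim r^{-m}$. Their sum $y$ belongs to $W$, and $\|y\|_{L^2}\lesssim a^{3/2}$. Hence
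\[
-\int(u^{N,\eps}-u)\cdot\Delta y=\ell(y)+\int\Delta u\cdot y\le-\tfrac12+C(1+M)a^{3/2}\le-\tfrac14
\]
if $a$ is small enough. Since $|\Delta y|\lesssim r^{-2}$, the claim follows. \qed

\section{Wall law of Navier type}\label{sec:wall}

Let $\psi$ and $v$ be as in Section \ref{sec:approx}, now with $\cO\subset\Omega^0$. Put $v^0=\cS^0\psi$ and $g=v-v^0$.

\subsection{The continuous model: proof of Corollary \ref{coro}}

For $x,y\in\Omega^0$, the Green functions of $\Omega^\eps$ and $\Omega^0$ differ by $\mathcal R(x+\eps e_1,y+\eps e_1)-\mathcal R(x,y)$. By \eqref{green} and \eqref{reg},
\begin{equation}\label{g}
|g|\lesssim\eps,\quad|\na g|\lesssim1\quad\text{in }\Omega^\eps,\qquad|\na^mg|\lesssim\eps x_1^{-m}\quad\text{in }\Omega^0,\quad m=1,2 .
\end{equation}
The same bounds hold for $u^\eps-u^0$. The field $\int(\pa_{x_1}+\pa_{y_1})\mathcal R(x,y)(f-\rho e)(y)\,dy$ is a decaying homogeneous Stokes flow in $\Omega^0$. It equals $\pa_1u^0$ on the boundary, because $\pa_{y_1}G^0$ vanishes there. So it is $u^1$. The remainder in Taylor's formula for the Green function is $O(\eps^2|x-y^I|^{-3})$, and its integral in $y$ over a bounded set is $O(\eps^2(1+|\log x_1|))$. Therefore
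\begin{equation}\label{u1}
\|u^\eps-u^0-\eps u^1\|_{L^q(\cO)}\lesssim\eps^2 .
\end{equation}
By \eqref{g}, the integral on the right of \eqref{first} changes by $O(\eps|\log\eps|)$ when $\eps$ is replaced by $0$. The corollary follows from \eqref{new}, \eqref{first} and \eqref{u1}. \qed

\subsection{The suspension: proof of Theorem \ref{thm2}}

Since $\phi$ is small, we may assume $d\ge8R$. Let $\Sigma=\{-\eps<x_1<4\eps\}$.

\begin{lem}\label{lem:lift}
For each $y\in W$ there is $y^0\in W^0$, equal to $y$ outside $\Sigma$, with $\|y-y^0\|\lesssim\|\na y\|_{L^2(\Sigma)}$.
\end{lem}

\begin{proof}
Fix a smooth diffeomorphism $\tau_1:[0,\infty)\to[-1,\infty)$ equal to the identity on $[1,\infty)$, and let $\tau(t)=\eps\tau_1(t/\eps)$. For $x_1>0$ put
\[
\tilde y(x)=\big(y_1,\ \tau'(x_1)y_2,\ \tau'(x_1)y_3\big)(\tau(x_1),x_2,x_3).
\]
Then $\tilde y\in V^0$, and $\tilde y=y$ for $x_1\ge\eps$. Poincar\'e's inequality in the layer gives $\|\na\tilde y\|_{L^2(\Sigma)}\lesssim\|\na y\|_{L^2(\Sigma)}$. The field $\tilde y$ is rigid in $B_i$ when $X_{i,1}\ge2\eps$. For each other $i$, subtract the field $T\tilde y$ given by Lemma \ref{lem:trunc} in $V^0$, with $x=X_i$, $r=R$ and $\beta=2$. These fields have disjoint supports, contained in $\overline\Sigma$.
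\end{proof}

Write $u=u^{N,\eps}$. Since $P^0v^0\in W^0\subset W$, we have $\int u^{N,0}\cdot\psi=\ell(P^0v^0)=\ip u{P^0v^0}$. Hence
\begin{equation}\label{id}
\int(u-u^{N,0})\cdot\psi=\ip ug+\ip u{Q^0v^0},\qquad\int(u^\eps-u^0)\cdot\psi=\int(f-\rho e)\cdot g .
\end{equation}
Let $w^*=\cS F-\frac1N\sum(w_i-Q_iw_i)$, so that $u=Pw^*$. Outside $U_i$ we have $|\na(w_i-Q_iw_i)|\lesssim|x-X_i|^{-2}$, by \eqref{green} and Lemmas \ref{lem:one}(iii) and \ref{lem:wall}(i). Also $Q_i(w_i-Q_iw_i)=0$. So \eqref{H} gives $\|Q_iw^*\|\lesssim R^{3/2}$ for all $i$. By Lemma \ref{lem:sup},
\begin{equation}\label{rep}
u=w^*-\sum t_i,\qquad Q^0v^0=\sum s_i,\qquad t_i\in H_i,\quad s_i\in H_i^0,\quad\|t_i\|+\|s_i\|\lesssim R^{3/2}.
\end{equation}

\paragraph{The term $\ip ug$.}
By \eqref{rep}, $\ip ug=\ell(g)+\frac1N\sum\ip{Q_iw_i}g-\sum\ip{t_i}g$. By \eqref{g}, $\|Q_ig\|\lesssim R^{3/2}\min(1,\eps/X_{i,1})$. So the two sums are bounded by a constant times
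\[
R\Theta+R^3(\delta^{-2}+\eps N\log N)\lesssim\eps(\delta+\phi^{2/3}+\phi\log N).
\]
Here we used $\Theta\lesssim\delta$ and $R^3\delta^{-2}\lesssim\phi^{2/3}R$.

To treat $\ell(g)$, note that $\int(F-f)\cdot g=O(\phi\eps)$. Split $g$ with a smooth cutoff at $x_1\sim t=\eta^{1/3}\gtrsim\delta$. The part near the wall is $O(\eps)$, and by \eqref{H} it meets a mass $O(t)$ of particles. The other part is $O(\eps t^{-2})$ in $W^{2,\infty}$, and Lemma \ref{lem:meas}(ii) applies to it. Therefore
\[
\ell(g)=\int(f-\rho e)\cdot g+O\big(\eps(\phi+\eta^{1/3})\big).
\]

\paragraph{The term $\ip u{Q^0v^0}$.}
Since $Q^0v^0\perp W^0$, Lemma \ref{lem:lift} gives
\[
|\ip u{Q^0v^0}|\lesssim\|\na u\|_{L^2(\Sigma)}\|\na Q^0v^0\|_{L^2(\Sigma)} .
\]
At a point $x$, the terms of \eqref{rep} with $x\notin U_i$ contribute $O(\phi\log N(1+|x|)^{-2})$ to $\na Q^0v^0$. Together with $\cS F$, they contribute $O((1+|x|)^{-2})$ to $\na u$. The remaining terms are bounded by their energies, and $O(N(\eps+\delta))$ of the disjoint balls $U_i$ meet $\Sigma$. Since $\phi(\eps+\delta)\lesssim\phi^{2/3}\eps$, we find
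\[
\|\na Q^0v^0\|_{L^2(\Sigma)}\lesssim\eps^{1/2}\phi\log N+\big(\phi(\eps+\delta)\big)^{1/2},\qquad
\|\na u\|_{L^2(\Sigma)}\lesssim\eps^{1/2}+\Big(\frac{\eps+\delta}{NR}\Big)^{1/2}.
\]
We multiply these bounds, using $\phi/(NR)\lesssim R^2$ and $R\lesssim\min(\eps,\delta)$. The product is at most a constant times
\[
\eps\big(\phi\log N+\phi^{1/3}+\delta+\phi^{1/2}\delta^{1/2}\log N\big)\lesssim\eps(\phi\log N+\phi^{1/3}+\delta).
\]
The two left-hand sides in \eqref{id} thus differ by $O(\eps(\eta^{1/3}+\phi^{1/3}+\phi\log N))$. We conclude with \eqref{u1}. \qed

\section{Intrinsic convection}\label{sec:conv}

We prove Theorem \ref{thm3}. Put $d=c_0\delta$; since $\phi$ is small, $d\ge8R$. Let $n=\sum\delta_{X_i}$ and $\tilde n=n-N1_Kdx$, so that $\E\tilde n=0$. The field $v=\cS\psi$ has bounded first and second derivatives in $\Omega$. By Green's formula,
\[
\int u^*\cdot\psi=\int_{[0,1]^2}\pa_1v_3(-\eps,x_2,x_3)\,dx_2dx_3=:I_\psi .
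\]
By Lemma \ref{lem:sup}, $Qv=\sum s_i$ with $\|s_i\|\lesssim R^{3/2}$ and $\|s_i-Q_iv\|\lesssim R^{3/2}\phi\log N$. Moreover $w=\bar w-\frac1N\int w_x\,\tilde n(dx)$, where $\bar w=\int_{K^-\setminus K}w_x\,dx$. Hence
\begin{equation}\label{mean}
\E\int u^{N,\eps}\cdot\psi=\ip{\bar w}v-\E\ip{\bar w}{Qv}+\frac1N\E\sum_i\ip{w_i}{s_i}+J,
\end{equation}
with
\[
J=\frac1N\E\sum_i\int_{x\ne X_i}\ip{w_x}{s_i}\,\tilde n(dx).
\]

\subsection{The slip velocity}

The first coordinate $\xi$ of a uniform point of $\pa B(0,R)$ is uniform in $[-R,R]$. Expanding $v_3$ at the wall, we get
\[
\ip{\bar w}v=I_\psi\int_{-\infty}^0\frac1{2R}\int_{-R}^R(x_1+\xi+\eps)_+\,d\xi\,dx_1+O(\eps^3)=\Big(\frac{\eps^2}2+\frac{R^2}6\Big)I_\psi+O(\eps^3).
\]

The field $\bar w$ is created by a bounded force, supported in $S=(-\eps,\eps)\times(-1,2)^2$. Poincar\'e's inequality gives $|\ip{\bar w}{Qv}|\lesssim\eps\sum_i\int_S|\na s_i|$. By Lemma \ref{lem:one}(iii), and by the energy bound in $B(X_i,4R)$,
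\[
\int_S|\na s_i|\lesssim R^31_{\{X_{i,1}\le5\eps\}}+\int_S\frac{R^3\,dz}{(R+|z-X_i|)^3}.
\]
Since $\E n=N1_Kdx$, it follows that $\E|\ip{\bar w}{Qv}|\lesssim\phi\eps^2|\log R|\lesssim\eps^2\phi^{1/3}\log N$.

By Lemma \ref{lem:wall}(i) and $\int_KR^3h_x^{-2}dx\le R^2$, the third term of \eqref{mean} equals
\[
\int_K\ip{w_x}{Q_xv}\,dx+O(R^2\phi\log N).
\]
Let $\tau=\pa_1v(-\eps,x_2,x_3)$, which is tangent to the wall. Consider the shear flow $\gamma(z)=(z_1+\eps)_+\tau$. Then $|v-\gamma|_x\lesssim h_x$. The field $\gamma-Q_x\gamma$ is the flow around a free sphere in this shear, and its mean on $\pa B_x$ is the velocity of the sphere. By scaling and symmetry,
\[
\ip{w_x}{Q_x\gamma}=e\cdot\sigma_x(Q_x\gamma)=R\,\lambda(h_x/R)\,\tau_3 .
\]
Lemma \ref{lem:wall}(i) gives $|\lambda(t)|\lesssim t^{-2}$, and also $|\ip{w_x}{Q_x(v-\gamma)}|\lesssim R^3/h_x$. Integrating over $K$,
\[
\int_K\ip{w_x}{Q_xv}\,dx=I_\psi R^2\int_{\eps/R}^\infty\lambda(t)\,dt+O(R^3|\log\eps|).
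\]
Since $\phi\delta^2\lesssim\phi^{1/3}R^2$, Theorem \ref{thm3} now follows from the next estimate.

\begin{prop}\label{prop:J}
$|J|\lesssim\phi\delta^2\log N$.
\end{prop}

\subsection{The interactions: proof of Proposition \ref{prop:J}}

We expand $J$ in chains of reflections and remove the mean strain at each link. Independence then forces the chains to be short, and short chains cancel by symmetry away from $\pa K$. The use of the projection $I-\E$ to discard reducible chains comes from Bourgain's work on random elliptic operators \cite{Bo}; see also \cite{KL}.

\paragraph{Expansion in chains.}
For a field $a$ that is smooth on $B_x^+\cap\overline\Omega$, let $L_xa$ be its first order Taylor polynomial. We take it at $x$ if $B_x^+\subset\Omega$, and at the projection of $x$ on the wall otherwise. If $a$ is divergence-free and vanishes on the wall, so does $L_xa$ in the second case, and we extend it by zero. For $|x-x'|\ge d$, Lemma \ref{lem:one} gives
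\begin{equation}\label{link}
|L_xQ_{x'}a|_x\lesssim\frac{R^3|a|_{x'}}{|x-x'|^3},\qquad|(I-L_x)Q_{x'}a|_x\lesssim\frac{R^4|a|_{x'}}{|x-x'|^4}.
\end{equation}
For all $x,x'\in K$ we also have
\begin{equation}\label{last}
|\ip{w_x}{Q_{x'}a}|\lesssim\frac{R^3|a|_{x'}}{(R+|x-x'|)^2}.
\end{equation}
This follows from \eqref{green} when $|x-x'|\ge8R$, and from $\|w_x\|\lesssim R^{-1/2}$ otherwise.

Consider random families $a=(a_x)_{x\in K}$, where $a_x$ is a field on $B_x^+$ as in Lemma \ref{lem:trunc}. We measure them by the supremum of $|a_x|_x$ over $x$ and over the realizations. Define
\[
(\cK a)_x=\int_{|x'-x|\ge d}Q_{x'}a_{x'}\,n(dx'),\qquad\cK'=(I-\E)L\cK+(I-L)\cK .
\]
By \eqref{link}, both operators have norm $O(\phi\log N)$. Now take $a_x=v-\sum_{|X_j-x|\ge d}s_j$. This family is bounded, $s_i=Q_ia_{X_i}$ by \eqref{refl}, and $a=v-\cK a$. Therefore
\[
a=\sum_{k\ge0}(-\cK')^kb,\qquad b=v-\E L\cK a .
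\]
The family $b$ is bounded and deterministic. Moreover $b_x$ is the sum of an affine field and of $v-L_xv$, with $|v-L_xv|_x\lesssim R$.

For $\alpha\in\{0,1\}^k$, set $(O_j,\pi_j)=(L_{x_j},I-\E)$ if $\alpha_j=0$, and $(O_j,\pi_j)=(I-L_{x_j},I)$ if $\alpha_j=1$. Then $J=\sum_k(-1)^k\sum_\alpha J_{k,\alpha}$, where
\begin{equation}\label{chain}
J_{k,\alpha}=\frac1N\int\ip{w_{x_{k+1}}}{Q_{x_k}O_kQ_{x_{k-1}}\cdots O_1Q_{x_0}b_{x_0}}\,d\mu ,
\end{equation}
\[
\mu=\E\big[\tilde n(dx_{k+1})\,n(dx_k)\,\pi_k\,n(dx_{k-1})\cdots\pi_1\,n(dx_0)\big].
\]
Each $\pi_j$ acts on everything to its right. The integral is taken over the set where $|x_j-x_{j-1}|\ge d$ for $1\le j\le k$, and $x_{k+1}\ne x_k$.

\paragraph{Contribution of one chain of cells.}
Tile $\R^3$ by cubic cells of side $d/2$; each contains at most one center. For cells $C_0,\dots,C_{k+1}$ meeting $K$, put
\[
r_j=1+\delta^{-1}\dist(C_j,C_{j-1}),\qquad r^*=\max_jr_j,\qquad\omega=r_{k+1}^{-2}\prod_{j=1}^kr_j^{-3-\alpha_j}.
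\]
The measure $\mu$ is a signed sum of at most $2^{k+1}$ products of moment measures, each of mass at most one on $C_0\times\dots\times C_{k+1}$. By \eqref{link} and \eqref{last}, this set contributes to \eqref{chain}, in absolute value, at most
\begin{equation}\label{cell}
(C\phi)^{k+1}\delta^4\,\omega .
\end{equation}
This includes the part where $0<|x_{k+1}-x_k|<d$. There the hard core allows us to replace $\tilde n(dx_{k+1})$ by $-N1_Kdx_{k+1}$, and $N\int_{|z|<d}|z|^{-2}dz\lesssim\delta^{-2}$.

Call two cells \emph{close} if their distance is at most $r_0\delta$. Then $\mu$ vanishes on $C_0\times\dots\times C_{k+1}$ unless both of the following hold:
\begin{enumerate}
\item[(a)] $C_{k+1}$ is close to some $C_i$ with $i\le k$;
\item[(b)] whenever $\alpha_j=0$, there are $i<j\le i'$ such that $C_i$ and $C_{i'}$ are close.
\end{enumerate}
Indeed, if (a) fails, the centered factor $\tilde n(dx_{k+1})$ is independent of the rest. If (b) fails for $j$, the centered variable produced by $\pi_j$ is independent of all the factors to its left. The later projections then act as the identity, and the expectation is zero.

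\paragraph{Long chains have small weight.}
Fix $C_0$ and $\Lambda\ge1$. We claim that the chains satisfying (a) and (b) obey
\begin{equation}\label{tail}
\sum_{\Lambda\le r^*<2\Lambda}\omega\le C^{k+1}(\log N)^k\Lambda^{-1}.
\end{equation}
Summing a factor $r^{-3}$ over one end of a link costs $C\log N$, and powers of $k+1$ can be absorbed in $C^{k+1}$. Choose $j$ with $r_j=r^*$. There are three cases.
\begin{itemize}
\item If $j=k+1$, then $r_{k+1}^{-2}\le\Lambda^{-2}$. By (a), $C_{k+1}$ has $O(k+1)$ positions once the other cells are given.
\item If $j\le k$ and $\alpha_j=1$, we sum over $C_{k+1}$ in the same way, using $r_{k+1}\ge1$. The link $j$ contributes $\sum_{r_j\ge\Lambda}r_j^{-4}\lesssim\Lambda^{-1}$.
\item If $j\le k$ and $\alpha_j=0$, then $r_j^{-3}r_{k+1}^{-2}\le2\Lambda^{-2}r_{k+1}^{-3}$. Choose $i,i'$ as in (b), and replace the link $j$ by the link $(i,i')$. The resulting graph is a tree. It has one link between close cells, which costs $O(1)$, and $k$ links of weight at most $r^{-3}$.
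\end{itemize}
This proves \eqref{tail}. Summing it over dyadic $\Lambda$ and over the $O(N)$ cells $C_0$, we see that the part $v-L_xv$ of $b$ contributes
\[
O\Big(R\,\phi\delta\sum_k(C\phi\log N)^k\Big)=O(\phi\delta^2)
\]
to $J$. We may therefore assume from now on that each $b_x$ is affine.

\paragraph{Short chains cancel.}
Let $t_0=\dist(x_0,\pa K)$, and let $\mathcal I$ be the set where $t_0\ge\delta$ and $|x_j-x_0|\le t_0/8$ for all $j$. Outside $\mathcal I$ we have $1\lesssim(k+1)\delta r^*/(t_0+\delta)$.

On $\mathcal I$, we replace the $Q_{x_j}$ by $Q^\infty_{x_j}$, one at a time, and $w_{x_{k+1}}$ by $w^\infty_{x_{k+1}}$. The last replacement changes nothing by itself, since both fields represent the functional $e\cdot\sigma_{x_{k+1}}$. For the others we use Lemma \ref{lem:wall}(ii), with $h=h_{x_j}\gtrsim t_0$. The field $s'$ obeys \eqref{link} and \eqref{last} with an extra factor $(R/h)^3$. By \eqref{loc} and Sobolev's inequality, $|\na^ms''|\lesssim R^3h^{-2-m}|a|_{x_j}$ on $B(x_j,h/2)$, for $m=0,1,2$. This ball contains $B^+_{x_{j+1}}$. So each replacement produces an error bounded by \eqref{cell} times $C\delta r^*/(t_0+\delta)$.

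The resulting integral over $\mathcal I$ is zero. To see this, note that on $\mathcal I$ the measure $\mu$ coincides with the one built from the whole process $\delta\mathcal X$. By stationarity and symmetry, the latter is the product of $dx_0$ and of an even measure in $(x_j-x_0)_{j\ge1}$. It is therefore invariant under $x_j\mapsto2x_0-x_j$, and so is the domain of integration. On the other hand, $y\mapsto y(2x_0-\cdot)$ is an isometry of $V^\infty$. It carries $w_x^\infty$, $Q_x^\infty$ and $L_x$ to the same objects at $2x_0-x$, and the affine field $b_{x_0}$ to $-b_{x_0}$ plus a constant. So the integrand changes sign.

\paragraph{Conclusion.}
It remains to sum \eqref{cell} with the extra factor $C^{k+1}\delta r^*/(t_0+\delta)$. By \eqref{tail}, each dyadic range of $r^*$ contributes at most
\[
(C\phi)^{k+1}(\log N)^k\,\delta^4N\int_K\frac{\delta\,dx_0}{t_0+\delta}\lesssim\phi\delta^2\log N\,(C\phi\log N)^k .
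\]
There are $O(\log N)$ such ranges, and only $O(1)$ when $k=0$, by (a). Summing over $\alpha$ and $k$, we get
\[
|J|\lesssim\phi\delta^2\log N\,\big(1+\phi(\log N)^2\big)\lesssim\phi\delta^2\log N .
\]
This proves Proposition \ref{prop:J}, and with it Theorem \ref{thm3}. \qed

\section{Final comments}\label{sec:final}

\subsection{Apparent slip}

In \cite{GVM}, apparent slip means that $u^{N,\eps}$ is much closer to the Navier approximation than to $u^0$. When $u^1\ne0$, \eqref{new} and \eqref{u1} show that this holds for $\eta+\phi\ll\eps\ll1$, and $\eta$ can be of order $N^{-2/3}$. It fails for $\eps\ll N^{-2/3}$, since the two approximations then differ by less than the lower bound of Proposition \ref{prop:lower}. For this criterion the threshold is therefore $N^{-2/3}$. Theorem \ref{thm2} shows that the wall law itself remains valid below the threshold, where the discreteness of the suspension hides it.

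\subsection{Intrinsic convection}

Let $V_0$ be the settling speed of an isolated sphere. In the physical variables of \cite[Section 5.2]{GVM}, the slip velocity is $\frac92V_0\phi\,\mathsf s/R^2$. For $\eps=R$ this is
\[
\Big(3+\frac92\int_1^\infty\lambda(t)\,dt\Big)V_0\phi ,
\]
whereas point forces give $\frac94V_0\phi$. The term $R^2/6$ of \eqref{slip} comes from spreading the weight over the sphere. The integral comes from the lag of a sphere in a shear flow near a wall. Effects of this kind have been considered at a formal level since \cite{GM}; our contribution is the proof. The computations of Goldman, Cox and Brenner \cite{GCB} give $\lambda>0$ and $\lambda(t)\sim\frac5{16}t^{-2}$, which makes the slip upward for every $\eps\ge R$. We neither use nor prove this sign. Our own bound on $\lambda$ gives $\mathsf s>0$ when $\eps/R$ is large enough.

Theorems \ref{thm2} and \ref{thm3} require \eqref{H}, and they require $\phi$ to be smaller than a negative power of $\log N$. They do not cover the limit $N\to\infty$ at fixed volume fraction, where the question raised in \cite{DG} remains open.

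\end{document}
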